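# Length-independent cooling of spin chains by a common dipolar bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Heisenberg chain whose spins all interact with one bath of dipolar particles. Golden-rule calculations for up to seven spins have suggested that such a chain cools at a rate independent of its length. Existing theorems on spin-chain thermalization do not apply, because the spins radiate collectively and a condensate cannot absorb energy and momentum below its phonon branch. We give a criterion on the bath under which the energy and entropy per spin relax exponentially, from any initial state and at any positive temperature, with a rate independent of the length $L$. The whole chain then thermalizes in a time $O(\ln L)$. A homogeneous dipolar condensate meets the criterion for every nonzero Zeeman splitting, however small. At zero splitting we prove that length-independent relaxation fails when a Landau condition holds. A Fermi gas meets the criterion at any splitting.

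## 1. Introduction

A cold environment can drive a many-body system into strongly correlated states [1, 2], and a condensate is a natural environment for atoms in optical lattices [3]. Robert-de-Saint-Vincent, Pedri and Laburthe-Tolra proposed to cool an antiferromagnetic chain through its magnetic dipole interaction with a condensate [4]. They solved the golden-rule equations for $L\le7$ and found equilibration rates that depend little on $L$. Whether this persists in long chains was left open.

Rigorous results on long chains have since been obtained for engineered dynamics. Bergamaschi and Chen [5] proved a length-independent spectral gap for the Gibbs sampler of Chen, Kastoryano and Gilyén [6]. Polylogarithmic mixing times for this and related samplers followed [7–9]. Gao, Guo and Wang [10] and Chen, Ding and Lu [11] then established length-independent decay of the relative entropy. Bounds of this type can be passed on to models with local system–bath couplings [12]. In these works, however, each site has its own dissipator, and the bath responds at every frequency.

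A condensate has neither property. Emission amplitudes from different spins interfere, and a phonon with momentum $k$ along the chain has a minimum energy. Low-energy processes at the antiferromagnetic wavevector are therefore forbidden, and the physical rates cannot be bounded below by those of a Gibbs sampler term by term. For mobile atoms, this restriction is known to produce a Landau criterion for cooling [3, 13].

In the present work we show that spin-rotation symmetry makes up for the missing transitions. Section 2 states the criterion. Section 3 contains the main new estimate: the collective bath dissipates at least a fixed fraction of what independent baths on all sites would dissipate. Section 4 combines this with the logarithmic Sobolev inequality of [11], and treats a condensate and a Fermi gas. The residual Zeeman splitting, which the scheme of [4] cancels by microwave dressing, turns out to be what makes the condensate effective at every length.

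## 2. General idea

We set $\hbar=k_B=1$, take the lattice period as the unit of length, and write $\beta=1/T$. The open spin-1/2 chain has the Hamiltonian

$$
H=H_0+\Delta S^z_{\rm tot},\qquad H_0=\sum_{j=1}^{L-1}J_j\,\vec S_j\cdot\vec S_{j+1},\qquad |J_j|\le J. \tag{1}
$$

We write $S^\mu$, with $\mu=0,\pm1$, for $S^z$ and $S^\pm$. We put $\vec S_j=0$ outside the chain and $S^\mu(k)=\sum_je^{-ikj}S_j^\mu$.

Let $|i\rangle$ be any orthonormal basis of common eigenvectors of $H_0$ and $S^z_{\rm tot}$, with total energies $E_i$. Its populations obey

$$
\dot p_i=\sum_f(\Gamma_{f\to i}\,p_f-\Gamma_{i\to f}\,p_i), \tag{2}
$$

$$
\Gamma_{i\to f}=\sum_\mu\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\gamma_\mu(k,\omega_{if})\,|\langle f|S^\mu(k)|i\rangle|^2,\qquad \omega_{if}=E_i-E_f. \tag{3}
$$

The rates of [4] have this form, with the transverse phonon momentum summed inside the spectral functions $\gamma_\mu\ge0$. Different values of $\mu$ do not interfere, since they lead to different magnetizations. The $\gamma_\mu$ are integrable in $k$, independent of $L$, and thermal:

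$$
\gamma_{-\mu}(-k,-\omega)=e^{-\beta\omega}\gamma_\mu(k,\omega). \tag{4}
$$

Hence (2) satisfies detailed balance with respect to the Gibbs state $\rho=e^{-\beta H}/Z$, whose weights we denote by $\rho_i$.

Let $\Omega_{if}$ be the decrease of $H_0$ in a transition. For a transition driven by $S^\mu$, the bath receives the energy $\omega=\Omega-\mu\Delta$. Define $O_\mu$ as the open set of points $(k,\Omega)$ near which $\gamma_\mu(k,\Omega-\mu\Delta)$ is bounded below by a positive constant. Equation (4) gives $O_{-\mu}=-O_\mu$. We impose two conditions.

**(i) Long-wavelength spin flips are allowed.** For some $k_0,w>0$, the set $O_{+1}$ contains $(0,k_0)\times(-w,w)$.

**(ii) One momentum window is covered.** For some nonempty open interval $U$ of momenta, $O_{+1}\cup O_0\cup O_{-1}$ contains $U\times\mathbb R$.

The window $U$ can be arbitrarily narrow. Nothing is required of the bath elsewhere.

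We follow the energy $E=\sum_ip_iE_i$, the entropy $\mathcal S=-\sum_ip_i\ln p_i$ and the relative entropy $D=\sum_ip_i\ln(p_i/\rho_i)$. A subscript $T$ denotes a thermal value.

**Theorem 1.** *Fix $T>0$, $J$, $\Delta$, and a bath satisfying (4), (i) and (ii). There are constants $\kappa>0$ and $C$, independent of $L$, of the $J_j$ and of the eigenbasis, such that for every initial distribution*

$$
D(t)\le e^{-\kappa t}D(0),\qquad \sum_i|p_i(t)-\rho_i|\le C\sqrt L\,e^{-\kappa t/2}, \tag{5}
$$

$$
\frac{|E(t)-E_T|}{L}\le Ce^{-\kappa t/2},\qquad \frac{|\mathcal S(t)-\mathcal S_T|}{L}\le Ce^{-\kappa t/2}. \tag{6}
$$

*Condition (ii) is needed only for $|\Omega|\le2W$, where $W$ is finite and depends only on $T$, $J$, $\Delta$ and the length of $U$.*

The mechanism has two steps. **First,** condition (i) gives the bath access to slowly varying spin rotations. These turn $S^+$, $S^z$ and $S^-$ into one another at fixed $(k,\Omega)$. The three components probe the bath at frequencies shifted by $\Delta$, so a frequency missed by one can be reached through another. **Second,** momenta add under commutation, so spin waves in the window $U$ generate the operators of individual spins.

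## 3. Analytical bound on the rates

### 3.1. Laying out the comparison

Fix a real vector $x=(x_i)$ and the operator $X=\sum_ix_i|i\rangle\langle i|$. In this section, constants do not depend on $L$, the $J_j$, the eigenbasis or $x$. The dissipation is measured by the Dirichlet form

$$
\mathcal E=\frac12\sum_{i,f}\rho_i\Gamma_{i\to f}(x_i-x_f)^2. \tag{7}
$$

For an operator $B$, define the seminorm

$$
\|B\|_X^2=\big\|\rho^{1/4}[B,X]\rho^{1/4}\big\|_2^2=\sum_{i,f}\sqrt{\rho_i\rho_f}\,(x_i-x_f)^2|\langle f|B|i\rangle|^2, \tag{8}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. It is invariant under the exchange dynamics $\tau_t(B)=e^{itH_0}Be^{-itH_0}$.

For a sequence of operators $B=(B_n)_{n\in\mathbb Z}$, put $[\![B]\!]^2=\sum_n\|B_n\|_X^2$. Independent baths on all sites are represented by

$$
\mathcal Q=\sum_{a=x,y,z}[\![S^a]\!]^2 .
$$

Note that $[\![S^\mu]\!]\le\sqrt{2\mathcal Q}$.

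**Proposition.** *Under the assumptions of Theorem 1,*

$$
\mathcal Q\le C\,\mathcal E. \tag{9}
$$

The rest of this section proves (9). We handle products with a weighted Leibniz rule and absorb small errors into $\mathcal Q$. Both devices appear in [5] for single-site couplings.

Let $\|B\|_\beta=\max_\pm\|\rho^{\pm1/4}B\rho^{\mp1/4}\|$. This norm is submultiplicative and invariant under $\tau_t$. Araki's bound on imaginary-time evolution in one dimension [14, 15] gives a constant $A\ge1$, depending only on $\beta J$ and $\beta\Delta$, such that all single-site Pauli matrices satisfy $\|\sigma_j^a\|_\beta\le A$. In particular $\|S_j^\mu\|_\beta\le A$. From $[BB',X]=B[B',X]+[B,X]B'$ we obtain

$$
\|BB'\|_X\le\|B\|_\beta\|B'\|_X+\|B'\|_\beta\|B\|_X. \tag{10}
$$

Now let $R_n$ be supported on $n+I$, where $I$ is an interval of $\ell$ sites. Expand $R_n$ in at most $4^\ell$ Pauli strings, each with a coefficient of modulus at most $\|R_n\|$. By (10), each string has seminorm at most $2A^\ell\sum_{y\in n+I}\max_a\|S_y^a\|_X$. Summing the squares over $n$ and using $2\ell\le2^\ell$ gives

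$$
[\![R]\!]\le(8A)^\ell\,\sup_n\|R_n\|\,\sqrt{\mathcal Q}. \tag{11}
$$

### 3.2. Commutators of distant spins

**Lemma 1.** *Let $K_n^{r,t}=[\tau_t(S^\nu_{n+r}),S_n^\mu]$. Then $[\![K^{r,t}]\!]\le\lambda(r,t)\sqrt{\mathcal Q}$, for a function $\lambda$ that is independent of $L$ and satisfies*

$$
\sum_{r\in\mathbb Z}\lambda(r,t)\le C(1+|t|). \tag{12}
$$

*Proof.* For all $r$ and $t$, inequality (10) gives
$$[\![K^{r,t}]\!]\le2A\big([\![S^\nu]\!]+[\![S^\mu]\!]\big)\le6A\sqrt{\mathcal Q}.$$

For large $|r|$ we use locality. Put $y=n+r$, and let $\tau^{(\ell)}$ be generated by the bonds inside $[y-\ell,y+\ell]$. The Lieb–Robinson iteration [16], for bonds of norm at most $3J/4$, gives

$$
\big\|\tau_t^{(\ell)}(S_y^\nu)-\tau_t^{(\ell-1)}(S_y^\nu)\big\|\le2\,\frac{(2J|t|)^\ell}{\ell!}.
$$

Write $\tau_t(S^\nu_y)$ as $S_y^\nu$ plus the sum of these differences. For $r\ne0$, only the terms with $\ell\ge|r|$ can fail to commute with $S_n^\mu$. Each resulting commutator is supported on $2\ell+1$ sites, so (11) gives

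$$
[\![K^{r,t}]\!]\le32A\sum_{\ell\ge|r|}\frac{(v|t|)^\ell}{\ell!}\,\sqrt{\mathcal Q},\qquad v=128A^2J.
$$

If $|r|>2ev|t|$, the $\ell$th term of the sum is at most $2^{-\ell}$. We may therefore take $\lambda=6A$ for $|r|\le2ev|t|$, and $\lambda=64A\,2^{-|r|}$ otherwise. ∎

### 3.3. Wave packets coupled to the bath

Let $\hat g(k,\Omega)$ be smooth, periodic in $k$ and compactly supported in $\Omega$. Write
$$\hat g(k,\Omega)=\sum_m\int dt\,g(m,t)e^{ikm-i\Omega t}.$$
The kernel $g$ decays faster than any power of $m$ and $t$. We define the wave packets

$$
S^\mu[g]_n=\sum_m\int dt\,g(m,t)\,\tau_t(S^\mu_{n+m}), \tag{13}
$$

and likewise for the Cartesian components. They satisfy $\|S^\mu[g]_n\|_\beta\le A\|g\|_1$. Parseval's identity in $n$ gives

$$
[\![S^\mu[g]]\!]^2=\sum_{i,f}\sqrt{\rho_i\rho_f}\,(x_i-x_f)^2\int\frac{dk}{2\pi}\,|\hat g(k,\Omega_{if})|^2\,|\langle f|S^\mu(k)|i\rangle|^2. \tag{14}
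$$

Since $\rho_i=\sqrt{\rho_i\rho_f}\,e^{-\beta\omega_{if}/2}$, the form $\mathcal E$ is the sum over $\mu$ of the same expression, with $|\hat g|^2$ replaced by $\frac12e^{-\beta\omega_{if}/2}\gamma_\mu(k,\omega_{if})$. This weight is bounded below on compact subsets of $O_\mu$. Therefore

$$
\operatorname{supp}\hat g\subset O_\mu\quad\Longrightarrow\quad[\![S^\mu[g]]\!]\le C_g\sqrt{\mathcal E}. \tag{15}
$$

### 3.4. Exchanging the spin components

**Lemma 2.** *Assume (i), and let $|\mu'-\mu|=1$. For every $g$ and every $\eta>0$, there is a constant $C_{g,\eta}$ such that*

$$
[\![S^{\mu'}[g]]\!]\le C_{g,\eta}\Big([\![S^\mu[g]]\!]+\sqrt{\mathcal E}\Big)+\eta\sqrt{\mathcal Q}. \tag{16}
$$

*Proof.* Take $\mu'=\mu+1$ and put $B=S^\mu[g]$. The total spin commutes with $H_0$, so
$$[S^+_{\rm tot},B_n]=c_\mu S^{\mu+1}[g]_n,\qquad c_0=-1,\quad c_{-1}=2.$$
We approximate $S^+_{\rm tot}$ by a wave packet that is coupled to the bath.

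Choose $h(t)$ with $\int h=1$, whose Fourier transform is smooth and compactly supported in $(-w,w)$. Choose a smooth $\chi\ge0$, compactly supported in $(0,1)$, with $\int\chi=1$. For $0<\xi<\min(k_0,\pi)$, set

$$
\varphi_\xi(m)=\int du\,\chi(u)e^{-i\xi um},\qquad P=S^+[\varphi_\xi h].
$$

The symbol of $\varphi_\xi h$ is compactly supported in $(0,k_0)\times(-w,w)$. Condition (i) and (15) give $[\![P]\!]\le C_\xi\sqrt{\mathcal E}$, and also $\sup_n\|P_n\|_\beta\le C_\xi$. By (10), the sequence of commutators $[P_n,B_n]$ obeys

$$
[\![\,[P,B]\,]\!]\le C_{g,\xi}\big([\![B]\!]+\sqrt{\mathcal E}\big). \tag{17}
$$

To estimate the remainder, we use conservation of the total spin again. For every $n$,
$$S^+_{\rm tot}=\sum_m\int dt\,h(t)\,\tau_t(S^+_{n+m}).$$
With $\nu=+1$ in Lemma 1, it follows that

$$
[S^+_{\rm tot}-P_n,B_n]=\sum_{m,m'}\iint dt\,ds\,\big(1-\varphi_\xi(m)\big)h(t)\,g(m',s)\,\tau_s\big(K^{m-m',\,t-s}_{n+m'}\big).
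$$

The seminorm $[\![\cdot]\!]$ is unchanged by $\tau_s$ and by shifts of $n$. For this sequence it is thus at most $\delta_\xi\sqrt{\mathcal Q}$, where

$$
\delta_\xi=\sum_{m,m'}\iint dt\,ds\,|1-\varphi_\xi(m)|\,|h(t)|\,|g(m',s)|\,\lambda(m-m',t-s).
$$

This number does not depend on $L$. We have $|\varphi_\xi|\le1$, and $\varphi_\xi(m)\to1$ for each $m$ as $\xi\to0$. By (12) and the rapid decay of $h$ and $g$, dominated convergence gives $\delta_\xi\to0$. Fixing $\xi$ with $\delta_\xi\le\eta$ and adding (17) proves (16).

For $\mu'=\mu-1$, use $S^-_{\rm tot}$ and the complex conjugate of $\varphi_\xi h$. Its symbol is supported in $-O_{+1}=O_{-1}$, and the same argument applies. ∎

Suppose now that $\hat g$ is supported in $O_{+1}\cup O_0\cup O_{-1}$. A smooth partition of unity splits it into three symbols, each supported in one $O_\mu$. For each piece, (15) controls one spin component, and at most two applications of Lemma 2 control the others. When two applications are needed, we fix the tolerance of the last one first. We conclude that, for $a=x,y,z$ and every $\eta>0$,

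$$
[\![S^a[g]]\!]\le C_{g,\eta}\sqrt{\mathcal E}+\eta\sqrt{\mathcal Q}. \tag{18}
$$

### 3.5. From spin waves to single spins

For a summable profile $\varphi(m)$, let $S^a[\varphi]_n=\sum_m\varphi(m)S^a_{n+m}$ and $M(\varphi)=\max_a[\![S^a[\varphi]]\!]$. Equation (14) applies with the symbol $\hat\varphi(k)=\sum_m\varphi(m)e^{ikm}$.

The next step adapts an idea from the control of inhomogeneous spin ensembles: Lie brackets multiply the profiles of the control fields [17].

**Lemma 3.** *There is a profile $\varphi$, with $\hat\varphi$ smooth and compactly supported in $U$, such that $\sqrt{\mathcal Q}\le K M(\varphi)$. The constants $K$ and $\|\hat\varphi\|_\infty$ depend only on $A$ and the length of $U$.*

*Proof.* We have $[S^x[\varphi]_n,S^y[\psi]_n]=iS^z[\varphi\psi]_n$, together with its cyclic permutations. Inequality (10) then gives

$$
M(\varphi\psi)\le A\big(\|\varphi\|_1M(\psi)+\|\psi\|_1M(\varphi)\big).
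$$

By induction, $M(\varphi^p)\le C_pM(\varphi)$ for every integer $p\ge1$.

Choose $\hat\varphi\ge0$, strictly positive on an interval of length $|U|/2$, and take $p>4\pi/|U|$. The symbol of $\varphi^p$ is proportional to the $p$-fold convolution of $\hat\varphi$. It is continuous and strictly positive on the whole Brillouin zone, so it has a minimum $b>0$. Equation (14) gives $[\![S^a]\!]\le M(\varphi^p)/b$, which proves the claim. ∎

### 3.6. Completing the comparison

Take $\varphi$ from Lemma 3. Let $0\le\theta\le1$ be smooth, equal to 1 on $[-1,1]$ and supported in $(-2,2)$. Put $\hat g(k,\Omega)=\hat\varphi(k)\,\theta(\Omega/W)$. Then

$$
|\hat\varphi(k)-\hat g(k,\Omega)|\le\|\hat\varphi\|_\infty\,|\Omega|/W .
$$

Multiplying a matrix element by $\Omega_{if}$ amounts, up to sign, to taking the commutator with $H_0$. The operator $[H_0,S_n^a]$ acts on three sites and has norm at most $3J/2$. Equations (14) and (11) therefore give

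$$
[\![S^a[\varphi]-S^a[g]]\!]\le\frac{\|\hat\varphi\|_\infty}{W}\,[\![\,[H_0,S^a]\,]\!]\le\frac{C_1}{W}\sqrt{\mathcal Q},\qquad C_1=\tfrac32J(8A)^3\|\hat\varphi\|_\infty .
$$

Set $W=4KC_1$. By (ii), the bound (18) applies to $g$, and we use it with $\eta=1/(4K)$. Lemma 3 yields

$$
\sqrt{\mathcal Q}\le KC_{g,\eta}\sqrt{\mathcal E}+\tfrac12\sqrt{\mathcal Q}.
$$

This proves (9). Condition (ii) was used only for $|\Omega|\le2W$. ∎

## 4. Thermalization of a spin chain

### 4.1. Relaxation of entropy and energy

We use the following result of Chen, Ding and Lu [11, Theorem 1.1 and section 3]. Consider an open qubit chain with nearest-neighbour terms of bounded norm. Let $\mathcal L_G$ be the Gaussian sampler of [6] with single-site Pauli couplings, and let
$$\mathcal E_G(X)=-\operatorname{Tr}[\rho^{1/2}X\rho^{1/2}\mathcal L_G(X)].$$
For every $X>0$ with $\|\rho^{1/4}X\rho^{1/4}\|_2=1$,

$$
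D\big((\rho^{1/4}X\rho^{1/4})^2\,\big\|\,\rho\big)\le C_0\,\mathcal E_G(X), \tag{19}
$$

where $C_0$ depends only on $\beta$ and the norm bound.

*Proof of Theorem 1.* For diagonal $X$, the coherent part of $\mathcal L_G$ does not contribute to $\mathcal E_G$. Carrying out the Gaussian frequency integral in its definition shows that $\mathcal E_G$ is the form (7) with the rates

$$
G(\omega_{if})\sum_{j,a}|\langle f|\sigma_j^a|i\rangle|^2,\qquad G(\omega)=2^{-1/2}e^{-(1-\beta\omega)^2/4}.
$$

Since $e^{-\beta\omega/2}G(\omega)\le1$, we have $\mathcal E_G\le2\mathcal Q$. Taking $x_i=\sqrt{p_i/\rho_i}$ in (19) and using (9), we get

$$
D\le2C_0\,\mathcal Q\le\frac4\kappa\,\mathcal E \tag{20}
$$

for some $\kappa>0$ independent of $L$. Vanishing $p_i$ are included by continuity.

Detailed balance and the inequality $(u-u')(\ln u-\ln u')\ge4(\sqrt u-\sqrt{u'})^2$ give $\dot D\le-4\mathcal E$, as for any reversible chain [18]. Hence $D(t)\le e^{-\kappa t}D(0)$. The spectrum of $H$ has width at most $(J+|\Delta|)L$, so
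$$D(0)\le b_0L,\qquad b_0=\ln2+\beta(J+|\Delta|).$$
Pinsker's inequality completes (5).

For the energy, expand the first inequality of (20) around $p=\rho$. This bounds the thermal variance of any diagonal observable by $C_0$ times its form $\mathcal Q$. For the observable $H$ we have $\mathcal Q\le\sum_{j,a}\|[S_j^a,H]\|^2\le CL$.

Apply this at inverse temperature $2\beta$ to the Hamiltonians $sH$ with $1/4\le s\le1$, which share a norm bound. It follows that the variance of $H$ is at most $CL$ at all inverse temperatures between $\beta/2$ and $2\beta$. Integrating twice gives
$$\ln\operatorname{Tr}\big[\rho\,e^{u(H-E_T)}\big]\le CLu^2\qquad\text{for }|u|\le\beta/2.$$
The Gibbs variational principle then yields

$$
u\,(E(t)-E_T)\le D(t)+CLu^2 .
$$

The choice $u=\pm\frac\beta2e^{-\kappa t/2}$ proves the energy bound in (6). The entropy bound follows from the identity $\mathcal S-\mathcal S_T=\beta(E-E_T)-D$. ∎

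### 4.2. A dipolar condensate

We take the condensate of [4] in the case where it sees no lattice, with the chain along the magnetic field $z$. Let $m_B$ and $n_B$ be its atomic mass and density, and $E_q=q^2/2m_B$. The Bogoliubov energies are given by

$$
\epsilon_{\vec q}^2=E_q^2+2E_qV_0\big[1+\varepsilon_{dd}(3q_z^2/q^2-1)\big]=E_q^2+2V_\perp E_q+\frac{3V_0\varepsilon_{dd}}{m_B}q_z^2, \tag{21}
$$

where $V_0>0$ is the contact mean-field energy and $V_\perp=V_0(1-\varepsilon_{dd})$. We assume stability, $0\le\varepsilon_{dd}<1$. At fixed $q_z$, the energy increases with $q_\perp$ from its minimum $\epsilon(q_z)$. The function $\epsilon$ increases with $|q_z|$ and vanishes linearly at zero.

According to [4], emission of a phonon $\vec q$ in a volume $\mathcal V$ acts on the chain as

$$
g_d\sqrt{\frac{n_BE_q}{\mathcal V\epsilon_{\vec q}}}\;\mathcal F(\vec q)\sum_\mu v_\mu S^\mu(q_z),\qquad |v_0|^2=\Big(\frac{3q_z^2}{q^2}-1\Big)^2,\quad|v_{\pm1}|^2=\frac{9F}2\,\frac{q_z^2q_\perp^2}{q^4}.
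$$

Here $g_d$ is the dipolar coupling constant, and the pseudo-spin consists of the two lowest Zeeman states of a spin $F$. The form factor $\mathcal F$ is the Fourier transform of the fermionic Wannier density. For a separable lattice it is a product of three real-analytic, rapidly decaying functions of $q_x$, $q_y$ and $q_z$, each equal to 1 at the origin.

We integrate over $\vec q_\perp$ using $d^2q_\perp=m_B\,dE_q\,d\phi$ and $\partial\epsilon_{\vec q}/\partial E_q=(E_q+V_\perp)/\epsilon_{\vec q}$. For $\omega>0$ this gives

$$
\gamma_\mu(k,\omega)=\frac{g_d^2n_Bm_B}{1-e^{-\beta\omega}}\sum_{\substack{q_z\in k+2\pi\mathbb Z\\ \epsilon(q_z)<\omega}}\frac{E_q}{E_q+V_\perp}\,|v_\mu|^2\,\big\langle|\mathcal F|^2\big\rangle_\phi . \tag{22}
$$

In each term $q_\perp$ is fixed by $\epsilon_{\vec q}=\omega$, and $\langle\cdot\rangle_\phi$ is the azimuthal average. Negative frequencies follow from (4). For $|k|\le\pi$, all three functions vanish in the region $|\omega|\le\epsilon(k)$.

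**Theorem 2.** *For this condensate, the conclusions of Theorem 1 hold at every $T>0$, for every $J$ and every $\Delta\ne0$.*

*Proof.* Choose $k_0\in(0,\pi)$ so small that $\epsilon(k_0)<|\Delta|/2$ and the longitudinal factor of $\mathcal F$ has no zero for $|q_z|\le k_0$. The transverse factors have isolated zeros, so their product cannot vanish on a whole circle.

The term $q_z=k$ of (22) is therefore continuous and strictly positive for $\mu=\pm1$, $0<|k|<k_0$ and $\omega>\epsilon(k)$. With (4), both $\gamma_{\pm1}$ are locally bounded below when $0<|k|<k_0$ and $|\omega|>|\Delta|/2$.

If $|\Omega|<|\Delta|/2$, then $|\Omega-\Delta|>|\Delta|/2$. This gives (i). For every $\Omega$, one of $|\Omega-\Delta|$ and $|\Omega+\Delta|$ is at least $|\Delta|$. This gives (ii) with $U=(0,k_0)$. ∎

A small splitting changes the target little. If $E_{\rm gs}$ is the ground-state energy of $H_0$, the Gibbs variational principle gives
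$$\operatorname{Tr}(\rho H_0)\le E_{\rm gs}+L(T\ln2+|\Delta|).$$
For small enough $T$ and $\Delta\neq0$, the exchange energy per spin thus comes within any prescribed distance of its ground-state value, in a time independent of $L$. The equilibrium calculation in appendix A of [4] also finds that the antiferromagnetic correlations at $T=0.3J$ hardly change up to $\Delta\simeq0.2J$.

### 4.3. The Landau obstruction at zero splitting

We now show that the hypothesis $\Delta\ne0$ cannot be dropped. The next result holds for any bath of the form (3), with or without a lattice.

**Theorem 3.** *Let $\Delta=0$ and $J_j=J>0$. Suppose that $\gamma_{-1}\le\gamma_{\max}$ and that, for some $c>0$,*

$$
\gamma_{-1}(k,\omega)=0\quad\text{whenever}\quad|\omega|<J(1-\cos k)+c|k|,\quad |k|\le\pi. \tag{23}
$$

*Put $\Gamma_*=\gamma_{\max}J^2/c^2$. A chain that starts with all spins up satisfies*

$$
E(t)\ge\frac J4(L-1)-\frac J4\big(e^{4\Gamma_*t}-1\big). \tag{24}
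$$

The thermal energy is negative. Losing even half of the initial energy takes a time of at least $\ln[(L+1)/2]/(4\Gamma_*)$. Hence (6) cannot hold with constants independent of $L$.

*Proof.* Let $n_j=\frac12-S_j^z$ and $N=\sum_jn_j$. Only the transitions with $\mu=-1$ increase $N$, and each does so by one.

The commutator of the bond $\vec S_j\cdot\vec S_{j+1}$ with $S_j^-$ is

$$
\tfrac12(S_{j+1}^--S_j^-)+b_j,\qquad b_j=S_j^-n_{j+1}-n_jS_{j+1}^- .
$$

Its commutator with $S^-_{j+1}$ is the opposite. Set $b_0=-S_1^-/2$ and $b_L=S_L^-/2$. Summation by parts gives

$$
[H_0,S^-(k)]+J(1-\cos k)S^-(k)=J(1-e^{-ik})\,b(k),\qquad b(k)=\sum_{j=0}^Le^{-ikj}b_j .
$$

The matrix element of the left side is $[J(1-\cos k)-\omega_{if}]\langle f|S^-(k)|i\rangle$. Where $\gamma_{-1}\neq0$, the bracket has modulus at least $c|k|$ by (23). Since $|1-e^{-ik}|\le|k|$, we find for $k\ne0$ that

$$
|\langle f|S^-(k)|i\rangle|\le\frac Jc\,|\langle f|b(k)|i\rangle| .
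$$

Summing over $f$ and integrating over $k$, the total rate at which $N$ increases from $|i\rangle$ is at most $\Gamma_*\sum_j\langle i|b_j^\dagger b_j|i\rangle$.

For $1\le j<L$ we have $b_j^\dagger b_j=2\Pi_j$, where $\Pi_j\le n_j+n_{j+1}$ projects on the singlet of the bond. The two end terms contribute at most $1/2$ in total. Thus

$$
\frac{d\langle N\rangle}{dt}\le\Gamma_*\big(4\langle N\rangle+\tfrac12\big),\qquad\text{so}\qquad\langle N\rangle\le\tfrac18\big(e^{4\Gamma_*t}-1\big).
$$

Finally, $H_0=J(L-1)/4-J\sum_j\Pi_j\ge J(L-1)/4-2JN$, which gives (24). ∎

The bulk of the polarized chain cannot radiate, and relaxation has to be seeded by the two ends.

The condensate of section 4.2 has a bounded spectral function. Indeed, $E_q\le\omega$ implies that $E_q/(E_q+V_\perp)\le\min(1,\omega/V_\perp)$, while $(1-e^{-\beta\omega})^{-1}\le1+T/\omega$. The sum over $q_z$ is controlled by the decay of $\mathcal F$.

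It also satisfies (23) whenever $J\le1/m_B$. In that case $J(1-\cos k)\le k^2/2m_B$, and $\epsilon(k)-k^2/2m_B\ge c|k|$ on $[-\pi,\pi]$ for some $c>0$. Restoring the lattice period $a$, we obtain a sharp alternative:

*For the uniform antiferromagnet in this condensate, with $J\le\hbar^2/m_Ba^2$, the length-independent bound (6) holds for all initial states if and only if $\Delta\ne0$.*

This regime includes the scales considered in [4], where $J=h\times632$ Hz and $a=311.5$ nm. For the mass of $^{164}$Dy one has $\hbar^2/m_Ba^2\simeq h\times635$ Hz, and for chromium the value is about three times larger. For dysprosium without a lattice, the scattering length must be large enough that $\varepsilon_{dd}<1$. Theorem 3 does not contradict the simulations of [4], which concern short chains started from hot mixtures.

### 4.4. A Fermi gas

A Fermi gas was suggested in [4] as an alternative coolant. For a polarized ideal gas with energies $E_{\vec p}$ and thermal occupations $\bar n_{\vec p}$, the golden rule gives

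$$
\gamma_\mu(k,\omega)=2\pi g_d^2\sum_{q_z\in k+2\pi\mathbb Z}\int\frac{d^2q_\perp}{(2\pi)^2}\,|\mathcal F v_\mu|^2\int\frac{d^3p}{(2\pi)^3}\,\bar n_{\vec p}\,(1-\bar n_{\vec p+\vec q})\,\delta(E_{\vec p+\vec q}-E_{\vec p}-\omega).
$$

At $T>0$ the inner integral is continuous and strictly positive for all $\vec q\ne0$ and all $\omega$. Hence $\gamma_{\pm1}$ are locally bounded below for small $k\neq0$ at every frequency. Conditions (i) and (ii) follow, so Theorem 1 holds at any density and any splitting, including $\Delta=0$.

## 5. Conclusion and possible extensions

We have proved that a single dipolar bath can thermalize a Heisenberg chain of any length at a length-independent rate. This turns the trend observed for seven spins in [4] into a theorem for a homogeneous condensate at nonzero splitting, and for a Fermi gas. It also extends the entropy decay of [10, 11] from independent baths with full spectral support to a collective bath that may be inactive over most of the momentum–frequency plane. At zero splitting, a Landau condition rules out such uniform relaxation.

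The result has three limitations.

- The constants are poor at low temperature and small splitting. We do not claim that the timescale of seconds found in [4] holds for long chains.
- We have not verified condition (ii) for the deep transverse bath lattice used in the optimized simulations of [4], which has wide band gaps. That case remains open.
- As in [4], we take the golden-rule dynamics as the model, with one-phonon rates for the condensate. Two-phonon processes need not obey (23) and could weaken the obstruction of Theorem 3.

It would be useful to determine how the optimal rate depends on $\Delta$, and whether a comparable criterion exists for cooling at fixed magnetization.

## Appendix. Including coherences

Theorem 1 extends to the Davies master equation, with $D$ and $\mathcal S$ the quantum entropies and the trace norm in (5). The jump operators are the components $S^\mu(k)_\Omega$ of $S^\mu(k)$ that lower $H_0$ by $\Omega$, and their rates are $\gamma_\mu(k,\Omega-\mu\Delta)$. We assume that there are no cross terms between different $\mu$. In section 4.2 these cancel when $|\mathcal F|$ has a fourfold axis along $z$.

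For a general $X>0$, replace (8) by the average of $\|\rho^{1/4}[YBY^\dagger,X]\rho^{1/4}\|_2^2$ over the unitaries $Y=e^{itH_0+iuS^z_{\rm tot}}$, with a long-time average in $t$. These unitaries commute with $\rho$. The new seminorm is invariant under $\tau_t$ and obeys (10) by Minkowski's inequality. Components with different $(\Omega,\mu)$ are orthogonal for it.

Equation (14) and the Davies Dirichlet form [19] become

$$
[\![S^\mu[g]]\!]^2=\sum_\Omega\int\frac{dk}{2\pi}\,|\hat g(k,\Omega)|^2\,\|S^\mu(k)_\Omega\|_X^2,
$$

$$
\mathcal E=\frac12\sum_{\mu,\Omega}\int\frac{dk}{2\pi}\,e^{-\beta\omega/2}\gamma_\mu(k,\omega)\,\|S^\mu(k)_\Omega\|_X^2,\qquad\omega=\Omega-\mu\Delta .
$$

Section 3 used no other property of the seminorm, so (9) still holds.

Next, apply (19) to $Y^\dagger XY$ and average over $Y$; a related passage to the Davies limit appears in [12]. The left side of (19) does not change. On the right, averaging leaves the secular part of $\mathcal L_G$, whose jumps are the $(\Omega,\mu)$ components of the $\sigma_j^a$, with rates $G(\omega)$. Its Dirichlet form is at most $2\mathcal Q$.

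The Davies generator therefore satisfies a logarithmic Sobolev inequality with a length-independent constant. For Davies generators this implies exponential decay of the relative entropy, with only a universal loss in the constant [20]. The bounds on the trace distance, energy and entropy then follow as in section 4.1.
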